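\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\g}{\mf{g}}
\newcommand{\h}{\mf{h}}
\newcommand{\p}{\mf{p}}
\newcommand{\q}{\mf{q}}
\newcommand{\A}{\mf{A}}
\newcommand{\al}{\mf{a}}
\newcommand{\be}{\mf{b}}
\newcommand{\ga}{\mf{c}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\vt}{\vartheta}
\newcommand{\dd}{\mathsf{d}}
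\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}

\title{A Complete Invariant of Automorphic Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An Automorphic Lie Algebra consists of the meromorphic maps from a compact Riemann surface to a Lie algebra $\g$ that have their poles in a given set and are equivariant for a finite group. Their global structure has been known only for special actions. We classify them for every simple $\g$, every genus, every nonempty finite pole set and every action, inner or outer. The complete invariant is a \emph{marked curve}, which records the action on the Dynkin diagram and which Kac coordinates vanish at each branch point. Every marked curve occurs, and each has an explicit normal form.

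It follows that Knibbeler's conjectured Cartan-Weyl normal form on the sphere exists precisely for inner actions. We also determine when two of the resulting root system cocycles define isomorphic Lie algebras, and we answer the isomorphism question. The classification extends to reductive $\g$ and, for simple $\g$, to arbitrary actions of cofinite Fuchsian groups with cusps.
\end{abstract}

\section{Lie Algebras with Prescribed Symmetry}

A Lax pair with a spectral parameter is a pair of meromorphic maps from a Riemann surface to a Lie algebra. Mikhailov's reduction group \cite{Mik} imposes a finite symmetry on such maps, and the symmetric maps form a Lie algebra.

\begin{Definition}[Automorphic Lie Algebra \cite{LM,DKL}]\label{def:alia}
Let $X$ be a compact Riemann surface, $G<\Aut(X)$ a finite group, $\Gamma\subset X$ a nonempty finite union of orbits and $Y=X\setminus\Gamma$. Let $\cO(Y)$ be the ring of meromorphic functions on $X$ without poles in $Y$. For a finite dimensional complex Lie algebra $\g$, the \emph{base}, and a homomorphism $\rho:G\to\Aut(\g)$, put
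\[\A(\rho)=\{a\in\g\otimes\cO(Y)\mid a(gy)=\rho(g)a(y)\text{ for all }g\in G,\ y\in Y\}.\]
\end{Definition}

Isomorphisms of these algebras are only required to be $\CC$-linear. Until Section \ref{sec:gen} the base is simple.

\subsection{Motivation for a Normal Form}

Knibbeler's thesis \cite{Kn} treats what we call the \emph{irreducible case}. There $X$ is the sphere, $\Gamma$ is one orbit, $V$ is an irreducible representation of the binary polyhedral group $G^\flat$, and $\g\subset\mf{gl}(V)$ is a simple subalgebra stable under conjugation by $G^\flat$. The main theorem \cite[Theorem 5.3.3]{Kn} expresses the Lie bracket through a $2$-cocycle on the root system. It assumes a \emph{Cartan-Weyl normal form}: a basis $\{h_i,e_\alpha\}$ over $\cO(Y)^G$ in which the brackets $[h_i,h_j]$ and $[h_i,e_\alpha]$ are those of $\g$. Three problems are left open.

\begin{Question}[{\cite[Conjecture 5.2.5, Conclusions, Question 1.3.2]{Kn}}]\label{q}\leavevmode
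\begin{enumerate}
\item[(a)] Does a Cartan-Weyl normal form always exist?
\item[(b)] Which $2$-cocycles define isomorphic Lie algebras?
\item[(c)] (Isomorphism question.) Is the Lie algebra determined by $\g$ and the kind of pole orbit, which is either generic or one of the exceptional orbits $\Gamma_\al,\Gamma_\be,\Gamma_\ga$?
\end{enumerate}
\end{Question}

\subsection{The History of the Classification}

Lombardo and Mikhailov introduced Automorphic Lie Algebras in \cite{LM}. The base $\mf{sl}_2$ was treated by Lombardo and Sanders \cite{LS} and by Bury and Mikhailov \cite{BM}. Knibbeler, Lombardo and Sanders computed normal forms for $\mf{sl}_n$ in the irreducible case with an exceptional pole orbit, and answered (c) for these \cite{KLS}. Their later theory of \emph{hereditary} algebras \cite{KLSh} assumes a Cartan subalgebra with constant spectrum. In 2025 Knibbeler \cite{Kn25} constructed normal forms on the sphere for all actions that factor through $\mathrm{SL}_2(\CC)$. That paper is the closest to ours. It reports that the orthogonal and symplectic cases are unfinished, and lists the proof of nonisomorphism as an open problem.

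Away from the sphere, actions of modular groups that extend to $\mathrm{SL}_2(\CC)$ are studied in \cite{KLV}. On tori, the algebras with base $\mf{sl}_2$ and one pole orbit are classified in \cite{KLO}, where continuous moduli appear, and further normal forms are given in \cite{LO}. Duffield, Knibbeler and Lombardo \cite{DKL} described the \emph{local} structure in every genus by Kac coordinates. A global description in positive genus is posed as a problem in \cite{KLO}.

A parallel development took place in algebraic geometry. Chernousov, Gille and Pianzola \cite{CGP}, building on Harder \cite{Har}, classified the \'etale forms of $\g$ over a smooth affine curve. This covers the case where $G$ acts freely on $Y$, and we borrow their use of the centroid. The relation between equivariant bundles and parahoric group schemes is developed in \cite{BS,DH,PR}, and Heinloth \cite{Hei} proved a uniformisation theorem for torsors under such group schemes.

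\subsection{The Perspective of This Paper}

We regard $\A(\rho)$ as a lattice in a Lie algebra over the function field of $X/G$. Its completions are parahoric subalgebras of loop algebras, and such a subalgebra remembers only which Kac coordinates are zero. A strong approximation theorem of Colliot-Th\'el\`ene then turns local isomorphisms into a global one.

This leads to the marked curve of an Automorphic Lie Algebra. Our main result, Theorem \ref{thm:main}, is that \emph{for each simple $\g$, isomorphism classes of Automorphic Lie Algebras correspond bijectively to isomorphism classes of marked curves}. Theorem \ref{thm:nf} writes down the Lie algebra belonging to a marked curve. Neither theorem restricts $X$, $G$, $\Gamma$ or $\rho$.

Section \ref{sec:prelim} collects the results that we quote. Section \ref{sec:local} solves the local problem and Section \ref{sec:structure} the global one. The three parts of Question \ref{q} are answered in Section \ref{sec:appl}. Section \ref{sec:gen} treats other bases and infinite groups.

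\section{Preliminaries}\label{sec:prelim}

We need Kac's classification of automorphisms and two theorems on algebraic groups over function fields.

\subsection{Automorphisms of Finite Order}

Fix one Lie algebra $\g$ of each Cartan type, with Cartan subalgebra $\h$, root system $\Phi$, Weyl group $W$ and Chevalley basis $\{h_i,E_\alpha\}$. Put $\Phi_0=\Phi\cup\{0\}$. For $\alpha\in\Phi_0$, the component of weight $\alpha$ of a $\g$-valued function $b$ is denoted $b_\alpha$. For $x$ in the rational span $\h_\QQ$ of the $h_i$, put $\e(x)=\exp(2\pi i\ad x)$. We have
\[\Aut(\g)=H\rtimes D,\]
where $H$ is the connected group of inner automorphisms and $D$ is the group of diagram automorphisms. We write $\delta:G\to D$ for the projection of $\rho$, and call $\rho$ \emph{inner} if $\delta$ is trivial.

Let $\g(\sigma,q)$ be the eigenspace of $\sigma\in\Aut(\g)$ for the eigenvalue $e^{2\pi iq}$. For $\vt\in D$ of order $r$ consider the loop algebra $\bigoplus_{q\in\frac1r\ZZ}\g(\vt,q)u^q$. A vector in $\g(\vt,q)u^q$ of weight $\beta$ under $\h^\vt$ has \emph{affine root} $\psi=\beta+q$, viewed as a function on $\h^\vt_\QQ$. We allow $\psi=0$, whose root space is $\h^\vt$. The following facts are in \cite[Chapter 8]{Kac} and \cite{Ree}.

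\begin{enumerate}
\item[(K1)] There are simple affine roots $\psi_0,\dots,\psi_l$, the nodes of the affine Dynkin diagram. Here $\psi_1,\dots,\psi_l$ are the restrictions of the simple roots and form a basis of $(\h^\vt)^*$, and $\sum a_i\psi_i=1/r$ with positive integers $a_i$. Each affine root is an integer combination of the $\psi_i$ with coefficients of one sign. The simple root spaces generate the sum of the positive root spaces.
\item[(K2)] Each element of finite order in $H\vt$ is $H$-conjugate to $\vt\e(x)$ for some $x$ in the \emph{alcove} $\{x\in\h^\vt_\QQ\mid\psi_i(x)\ge0\text{ for all }i\}$. The possible $x$ form one orbit of a finite group $\Omega_\vt$ of affine maps permuting the $\psi_i$. The group $\Omega_1$ is the coweight lattice modulo the coroot lattice, with its usual action on the extended Dynkin diagram.
\end{enumerate}
Scaled to coprime integers, the numbers $\psi_i(x)$ are the \emph{Kac coordinates}.

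\begin{Definition}[Type]
The \emph{support} of a point of the alcove is $S(x)=\{i\mid\psi_i(x)>0\}$. The \emph{type} of an automorphism $H$-conjugate to $\vt\e(x)$ is the pair consisting of $\vt$ and the $\Omega_\vt$-orbit of $S(x)$. The type of the identity is called \emph{trivial}.
\end{Definition}

Conjugation by an element of $D$ transports all these data, so $D$ acts on the finite set of types.

\subsection{Lattices over a Curve}

The quotient $C=Y/G$ is a smooth affine curve with coordinate ring $R=\cO(Y)^G$. Let $L$ be the field of meromorphic functions on $X$ and $K=L^G$. For $p\in C$ let $\mf m_p\subset R$ be the maximal ideal and $R_p\subset K_p$ the completions.

A \emph{lattice} $\Lambda$ in a finite dimensional $K$-space is a finitely generated $R$-submodule that spans it. Put $\Lambda_p=\Lambda\otimes_RR_p$. Two lattices have the same completion at almost all $p$, and they are equal if this holds at all $p$.

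Let $\mf k(\rho)$ be the $K$-Lie algebra of all equivariant elements of $\g\otimes L$. By Galois descent $\mf k(\rho)\otimes_KL=\g\otimes L$, and $\A(\rho)$ is a lattice in $\mf k(\rho)$.

The field $K$ has dimension at most one by Tsen's theorem, so the following applies.

\begin{Theorem}[Steinberg {\cite[Theorem 1.9]{St}}]\label{thm:st}
Every principal homogeneous space under a connected linear algebraic $K$-group has a $K$-point.
\end{Theorem}

\begin{Theorem}[Colliot-Th\'el\`ene {\cite[Th\'eor\`eme 3.6]{CT}}]\label{thm:ct}
Let $\bH$ be a connected semisimple $K$-group, not necessarily simply connected. Then $\bH(K)$ is dense in the restricted product of the groups $\bH(K_p)$, where $p$ runs over the affine curve $C$.
\end{Theorem}

We use these theorems through two lemmas. The first does not need $\g$ to be simple.

\begin{Lemma}\label{lem:generic}
Let $M<\Aut(\g)$ be a closed connected subgroup normalised by $\rho,\rho':G\to\Aut(\g)$, and suppose $\rho'(g)\rho(g)^{-1}\in M$ for all $g$. Then $\Psi\mf k(\rho)=\mf k(\rho')$ for some $\Psi\in M(L)$.
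\end{Lemma}
\begin{proof}
Let $G$ act on the variety $M$ by $m\mapsto\rho'(g)m\rho(g)^{-1}$, and on the group $M$ by conjugation with $\rho$. These actions are compatible with right multiplication. Twisting by $L/K$ therefore gives a principal homogeneous space under a $K$-form of $M$. By Theorem \ref{thm:st} it has a $K$-point, that is, some $\Psi\in M(L)$ with $\Psi(gy)=\rho'(g)\Psi(y)\rho(g)^{-1}$.
\end{proof}

\begin{Lemma}\label{lem:glue}
Let $\Lambda,\Lambda'$ be lattices in a $K$-space $E$ and $\bH<\mathrm{GL}(E)$ a connected semisimple $K$-group. If $\Lambda'_p\in\bH(K_p)\Lambda_p$ for all $p\in C$, then $\Lambda'\in\bH(K)\Lambda$.
\end{Lemma}
\begin{proof}
The set $U_p=\{\Psi\in\bH(K_p)\mid\Psi\Lambda_p=\Lambda'_p\}$ is open and nonempty. In a fixed basis of $E$ it equals $\bH(K_p)\cap\mathrm{GL}_n(R_p)$ for almost all $p$. Hence $\prod U_p$ is open in the restricted product, and contains some $\Psi\in\bH(K)$ by Theorem \ref{thm:ct}. The lattices $\Psi\Lambda$ and $\Lambda'$ have the same completions.
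\end{proof}

\section{Local Invariants}\label{sec:local}

In this section we determine what an Automorphic Lie Algebra remembers of the action of a stabiliser.

Let $F=\bigcup_n\CC((u^{1/n}))$, with valuation $v(u)=1$ and valuation ring $\cO_F$. Let $\gamma$ be its automorphism $u^q\mapsto e^{2\pi iq}u^q$. For $\sigma\in\Aut(\g)$ of finite order put
\[\mf L(\sigma)=\{a\in\g\otimes F\mid\gamma a=\sigma a\},\qquad
\p(\sigma)=\mf L(\sigma)\cap(\g\otimes\cO_F)=\prod_{q\ge0}\g(\sigma,q)u^q.\]
For $\vt\in D$ and any $x\in\h_\QQ^\vt$ put
\[\q(\vt,x)=\{b\in\mf L(\vt)\mid v(b_\alpha)+\alpha(x)\ge0\text{ for all }\alpha\in\Phi_0\}.\]
This is the product of the affine root spaces with $\psi(x)\ge0$. Let $u^x\in H(F)$ multiply $b_\alpha$ by $u^{\alpha(x)}$. It commutes with $\vt$, and $\gamma(u^x)=\e(x)u^x$. Therefore
\begin{equation}\label{eq:shift}
\p(k\vt\e(x)k^{-1})=k\,u^x\,\q(\vt,x),\qquad k\in H.
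\end{equation}

For $y\in Y$ the stabiliser $G_y$ is cyclic, say of order $\nu$. Let $g_y$ be the generator that rotates the tangent plane at $y$ by $2\pi/\nu$, and put $\sigma_y=\rho(g_y)$. If $u$ is a uniformiser at the image $p\in C$ of $y$, then $u^{1/\nu}$ is a coordinate at $y$. Expansion in this coordinate embeds $L$ in $F$ and turns composition with $g_y$ into $\gamma$.

\begin{Lemma}[cf.\ \cite{DKL}]\label{lem:completion}
Expansion at $y$ identifies $\A(\rho)_p$ with $\p(\sigma_y)$, and $\mf k(\rho)\otimes_KK_p$ with $\mf L(\sigma_y)$.
\end{Lemma}
\begin{proof}
The ring $\cO(Y)\otimes_RR_p$ is the product of the completed local rings at the points over $p$, and $G$ permutes the factors transitively. Taking invariants commutes with $\otimes_RR_p$. Projection to the factor at $y$ thus gives $\A(\rho)_p=(\g\otimes\CC[[u^{1/\nu}]])^{G_y}=\p(\sigma_y)$. Now invert $u$.
\end{proof}

The next statement is a Lie algebra version of the conjugacy classification of parahoric subgroups in Bruhat-Tits theory \cite{BT}. We derive it from (K1) and (K2).

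\begin{Proposition}\label{prop:local}
There is $\Psi\in H(F)$ with $\Psi\p(\sigma)=\p(\sigma')$ if and only if $\sigma$ and $\sigma'$ have the same type.
\end{Proposition}
\begin{proof}
Let $x$ lie in the alcove. An affine root has $\psi(x)<0$ exactly when it is negative and involves some $\psi_i$ with $i\in S(x)$. Thus $\q(\vt,x)$ depends only on $\vt$ and $S(x)$. Together with \eqref{eq:shift} this proves sufficiency.

Conversely, suppose that $\Psi$ exists. By the first part we may replace $\sigma$ and $\sigma'$ by any automorphisms of the same types. So let $\sigma=\vt\e(x)$, where $\psi_i(x)=1/m$ for $i\in S$, $\psi_i(x)=0$ otherwise, and $m=r\sum_{i\in S}a_i$. Put
\[\mf l_k=\g(\sigma,k/m)u^{k/m},\qquad\p_k=\prod_{j\ge k}\mf l_j,\]
so that $\p_0=\p(\sigma)$. Choose $\sigma'$ and define $m'$ and $\p'_k$ in the same way. The map $u^x$ identifies the sum of the affine root spaces with $\psi(x)=k/m$ with $\mf l_k$. In particular each simple root vector lies in $\mf l_0$ or $\mf l_1$.

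We first show that
\begin{equation}\label{eq:gen}
\mf l_{k+1}=[\mf l_1,\mf l_k],\qquad k\ge1.
\end{equation}
Let $V_1=\mf l_1$ and $V_{k+1}=[\mf l_1,V_k]$. These spaces are stable under $\ad\mf l_0$. By (K1), $\mf l_k$ is spanned by brackets $[f_1,[f_2,\dots,f_n]]$ of simple root vectors. We show by induction on $n$ that such a bracket lies in $V_k$. This is clear if $k=1$. If $k\ge2$, the inner bracket lies in $V_k$ when $f_1\in\mf l_0$ and in $V_{k-1}$ when $f_1\in\mf l_1$. This proves \eqref{eq:gen}. Since $\mf l_{jm}=u^j\mf l_0\ne0$ for all $j$, it also follows that $\mf l_k\ne0$ for all $k\ge0$.

The Killing form $B$ of $\g\otimes F$ maps $\p_0\times\p_0$ to $\CC[[u]]$, and it is nondegenerate on $\mf l_0=\g^\sigma$. Hence
\[\p_1=\{a\in\p_0\mid B(a,\p_0)\subset u\CC[[u]]\}.\]
For $k\ge1$ the $\CC[[u]]$-module $\p_{k+1}$ is generated by $\mf l_{k+1},\dots,\mf l_{k+m}$, so \eqref{eq:gen} gives $\p_{k+1}=[\p_1,\p_k]$. As $\Psi$ preserves $B$ and the bracket, $\Psi\p_k=\p'_k$ for all $k\ge0$. Then $\p'_m=\Psi(u\p_0)=u\p'_0=\p'_{m'}$, and so $m=m'$.

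Finally,
\[\g\otimes\cO_F=\sum_{k\ge0}\cO_F\,u^{-k/m}\p_k=\sum_{k\ge0}\cO_F\,u^{-k/m}\p'_k.\]
Thus $\Psi$ maps $\g\otimes\cO_F$ onto itself, and has a value $\Psi(0)\in H$ at $u=0$. For $a\in\p_0$ we have $\gamma(\Psi)\sigma a=\gamma(\Psi a)=\sigma'\Psi a$. Since $\p_0$ spans $\g\otimes F$, this gives $\gamma(\Psi)\sigma=\sigma'\Psi$. At $u=0$ we obtain $\Psi(0)\sigma=\sigma'\Psi(0)$, so the types agree.
\end{proof}

\section{Structure Theory in Arbitrary Genus}\label{sec:structure}

We now assemble the local types into one invariant, construct a Lie algebra from it, and prove the classification.

\subsection{Marked Curves}

\begin{Definition}[Marked curve]
Let $Z$ be a smooth affine curve, possibly disconnected, with an action of $D$ that is free outside a finite set and has connected quotient. Let $r_z$ be the order of the stabiliser of $z\in Z$, and $\vt_z$ its generator that rotates by $2\pi/r_z$. A \emph{marking} is a $D$-equivariant map $\tau$ from $Z$ to the set of types, such that $\tau(z)$ has first entry $\vt_z$ and is trivial for almost all $z$. The pair $(Z,\tau)$ is a \emph{marked curve}. An isomorphism of marked curves is a $D$-equivariant isomorphism of curves preserving the markings.
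\end{Definition}

The marked curve of the data $(X,G,\Gamma,\rho)$ is
\begin{equation}\label{eq:Z}
Z=(D\times Y)/G,\qquad\tau([\vt,y])=\text{type of }\vt\sigma_y\vt^{-1},
\end{equation}
where $[\vt\delta(g),y]=[\vt,gy]$ and $D$ acts by left multiplication. The marking is well defined because $\sigma_{gy}=\rho(g)\sigma_y\rho(g)^{-1}$ is $H$-conjugate to $\delta(g)\sigma_y\delta(g)^{-1}$. We have $Z/D=C$. The component $\{[1,y]\}$ is $Y/\ker\delta$, and $\vt_{[1,y]}=\delta(g_y)$.

If $\rho$ is inner then $Z=D\times C$. The invariant is then the curve $C$ with finitely many points labelled by types, up to one diagram automorphism applied to all labels at once.

\subsection{The Normal Form}

A \emph{weighting} of $(Z,\tau)$ is a $D$-equivariant map $x:Z\to\h_\QQ$, zero at almost all points, such that $\vt_z\e(x_z)$ has type $\tau(z)$ for all $z$. Weightings exist: choose $x_z\in\h_\QQ^{\vt_z}$ at one point of each $D$-orbit and extend by equivariance. Define the Lie algebra
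\[\mf N(Z,x)=\left\{b:Z\to\g\ \middle|\ \begin{array}{l}b\text{ is rational and $D$-equivariant},\\ \ord_zb_\alpha+r_z\alpha(x_z)\ge0\text{ for all }z\in Z,\ \alpha\in\Phi_0\end{array}\right\}.\]
For the curve \eqref{eq:Z}, pulling back along $y\mapsto[1,y]$ identifies the $D$-equivariant rational maps with $\mf k(\delta)$, in which $\mf N(Z,x)$ is a lattice.

\begin{Theorem}[Normal form]\label{thm:nf}
Let $x$ be any weighting of the marked curve of $\A(\rho)$. There is $\Psi\in H(L)$ such that $\Psi\A(\rho)=\mf N(Z,x)$.
\end{Theorem}
\begin{proof}
Lemma \ref{lem:generic} gives $\Psi_0\in H(L)$ with $\Psi_0\mf k(\rho)=\mf k(\delta)$. Consider the lattices $\Lambda=\Psi_0\A(\rho)$ and $\Lambda'=\mf N(Z,x)$ in $\mf k(\delta)$. Let $\bH$ be the identity component of the automorphism group of $\mf k(\delta)$. It is a $K$-form of $H$, hence semisimple.

Let $y$ lie over $p\in C$ and put $z=[1,y]$. Lemma \ref{lem:completion} identifies $\mf k(\delta)\otimes_KK_p$ with $\mf L(\vt_z)$, and $\Lambda_p$ with $\Psi_0\p(\sigma_y)$. The same argument, for $D$ acting on $Z$, gives $\Lambda'_p=\q(\vt_z,x_z)$, because $v=\ord_z/r_z$.

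The automorphisms $\sigma_y$ and $\vt_z\e(x_z)$ have the same type. By Proposition \ref{prop:local} and \eqref{eq:shift} there is $\Theta\in H(F)$ with $\Theta\Lambda_p=\Lambda'_p$. Both lattices span $\mf L(\vt_z)$ over $K_p$, so $\Theta$ is an automorphism of $\mf k(\delta)\otimes_KK_p$. It lies in the identity component over $F$, and therefore $\Theta\in\bH(K_p)$.

Lemma \ref{lem:glue} now gives $\Psi_1\in\bH(K)\subset H(L)$ with $\Psi_1\Lambda=\Lambda'$. Take $\Psi=\Psi_1\Psi_0$.
\end{proof}

\subsection{The Classification}

The \emph{centroid} of a Lie algebra is the ring of $\CC$-linear maps $\chi$ with $\chi[a,b]=[\chi a,b]$ for all $a,b$.

\begin{Lemma}\label{lem:centroid}
The centroid of $\A(\rho)$ is $R$.
\end{Lemma}
\begin{proof}
The algebra spans $\g\otimes L$, so its centre is zero. For $\chi$ in the centroid and $f\in R$,
\[[\chi(fa),b]=\chi[a,fb]=[f\chi a,b].\]
Thus $\chi$ is $R$-linear. Its extension to $\g\otimes L$ commutes with the adjoint representation, so it is a scalar. This scalar preserves $\mf k(\rho)$ and hence lies in $K$. It preserves a lattice, so it is integral over $R$ and lies in $R$.
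\end{proof}

\begin{Theorem}[Classification]\label{thm:main}
Consider Automorphic Lie Algebras with simple base.
\begin{enumerate}
\item[(i)] Two of them are isomorphic if and only if they have the same base and isomorphic marked curves.
\item[(ii)] Every marked curve is isomorphic to the marked curve of one of them.
\end{enumerate}
\end{Theorem}
\begin{proof}
(i) An isomorphism of marked curves transports a weighting and its normal form. Sufficiency therefore follows from Theorem \ref{thm:nf}.

Now let $\phi:\A(\rho)\to\A(\rho')$ be an isomorphism, the second algebra being defined by $(X',G',\Gamma',\rho')$ with base $\g'$. It induces an isomorphism of centroids. By Lemma \ref{lem:centroid} we may identify $C'$ with $C$ so that $\phi$ is $R$-linear.

Choose a finite Galois extension of $K$ containing $L$ and $L'$. Let $X''$ be its Riemann surface, $G''$ its Galois group and $Y''\subset X''$ the preimage of $C$. Replace $(Y,G,\rho)$ by $Y''$, $G''$ and the composite $G''\to G\to\Aut(\g)$. This does not change $\A(\rho)$ or $Z$. It does not change $\tau$ either, because $g_{y''}$ maps to $g_y$ when $y''$ lies over $y$. Doing the same for $\rho'$, we may assume that both algebras have the same $X$, $G$ and $\Gamma$.

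Then $\phi$ extends to an isomorphism $\g\otimes L\to\g'\otimes L$, so $\g=\g'$. A rational map from $X$ to $\Aut(\g)$ takes values in one component, so $\phi=\Psi\vt$ with $\Psi\in H(L)$ and $\vt\in D$. We have $\vt\A(\rho)=\A(\vt\rho\vt^{-1})$, and $[\eta,y]\mapsto[\eta\vt^{-1},y]$ is an isomorphism from the marked curve of $\rho$ to that of $\vt\rho\vt^{-1}$. So we may assume $\vt=1$.

From $\Psi\A(\rho)=\A(\rho')$ we obtain $\Psi(gy)\rho(g)=\rho'(g)\Psi(y)$. Hence $\delta=\delta'$ and $Z=Z'$. Completing at $y$ gives $\Psi\p(\sigma_y)=\p(\sigma'_y)$, and Proposition \ref{prop:local} shows that $\tau=\tau'$.

(ii) Choose a weighting $x$ of $(Z,\tau)$ and put $C=Z/D$. Let $P\subset C$ be the finite set below the points where $\vt_z\ne1$ or $x_z\ne0$. Let $U$ be the universal cover of $C\setminus P$, with deck group $\pi$, and choose a lift $j:U\to Z$. There is a homomorphism $\delta:\pi\to D$ with $j(gw)=\delta(g)j(w)$.

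Because $C$ is not compact, $\pi$ has a free basis that contains a positive loop $c_p$ around each $p\in P$. The element $c_p$ generates the stabiliser of a component $U_p$ of the preimage of a small punctured disc at $p$. The set $j(U_p)$ is a punctured disc at a point $z_p\in Z$, and $\delta(c_p)=\vt_{z_p}$. Define $\tilde\rho:\pi\to\Aut(\g)$ by
\[\tilde\rho(c_p)=\vt_{z_p}\e(x_{z_p}),\]
and by $\tilde\rho=\delta$ on the other basis elements. Then $\tilde\rho$ projects to $\delta$. Its image $G$ is finite, since it lies in $T[n]\rtimes D$ for some $n$, where $T[n]$ is the $n$-torsion of the torus $\exp\ad\h$.

Let $X$ be the compactification of $U/\ker\tilde\rho$, let $Y$ be the preimage of $C$, and let $\rho$ be the inclusion of $G$. The map $j$ descends and extends to $Y$. The $D$-equivariant map $[\vt,y]\mapsto\vt j(y)$ from $(D\times Y)/G$ to $Z$ is bijective over $C\setminus P$. Both curves are smooth and finite over $C$, so it is an isomorphism. At the centre $y$ of the image of $U_p$ we have $\sigma_y=\tilde\rho(c_p)$, which has type $\tau(z_p)$. Over $C\setminus P$ both markings are trivial. By equivariance they agree everywhere.
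\end{proof}

\section{Applications of the Invariant}\label{sec:appl}

We take the three parts of Question \ref{q} in turn.

\subsection{The Cartan-Weyl Normal Form}

Following \cite{Kn}, a \emph{cochain} is a map $\omega:\Phi_0\to\ZZ$ with $\omega(0)=0$. Its coboundary is the $2$-cocycle $\dd\omega(\alpha,\beta)=\omega(\alpha)+\omega(\beta)-\omega(\alpha+\beta)$, defined when $\alpha+\beta\in\Phi_0$. Call $\omega$ \emph{admissible} if it has the form
\[\omega_x(\alpha)=\lceil-\alpha(x)\rceil,\qquad x\in\h_\QQ.\]
Then $\dd\omega$ takes values in $\{0,1\}$. For admissible cochains $\omega_p$, $p\in C$, almost all zero, put
\[\mf P(C,\omega)=(\h\otimes R)\oplus\bigoplus_{\alpha\in\Phi}E_\alpha\otimes\prod_p\mf m_p^{\omega_p(\alpha)}.\]
If $\omega_p=\omega_{x_p}$, this is the normal form on $D\times C$ with weighting $(\vt,p)\mapsto\vt x_p$.

\begin{Theorem}\label{thm:cw}\leavevmode
\begin{enumerate}
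\item[(i)] Let $\rho$ be inner. Choose $x_p\in\h_\QQ$, almost all zero, such that $\e(x_p)$ is $H$-conjugate to $\sigma_y$ for $y$ over $p$, and put $\omega_p=\omega_{x_p}$. Then
\[\A(\rho)\cong\mf P(C,\omega)\text{ over }R,\qquad\sum_{\alpha\in\Phi}\omega_p(\alpha)=\kappa_p:=\tfrac12\codim\g^{\sigma_y}.\]
\item[(ii)] Suppose that $X/G$ has genus zero. Then $\A(\rho)$ has a Cartan-Weyl normal form if and only if $\rho$ is inner.
\end{enumerate}
\end{Theorem}
\begin{proof}
The isomorphism in (i) is Theorem \ref{thm:nf}. The formula holds because $\omega_x(\alpha)+\omega_x(-\alpha)$ is $0$ if $\e(x)$ fixes $E_\alpha$ and $1$ otherwise.

In genus zero each $\mf m_p$ has a generator $\mathbb I_p$. For inner $\rho$, the elements $h_i$ and $e_\alpha=\prod_p\mathbb I_p^{\omega_p(\alpha)}E_\alpha$ then form a Cartan-Weyl normal form. The remaining brackets are
\[[e_\alpha,e_{-\alpha}]=\prod_p\mathbb I_p^{\dd\omega_p(\alpha,-\alpha)}h_\alpha,\qquad
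[e_\alpha,e_\beta]=N_{\alpha\beta}\prod_p\mathbb I_p^{\dd\omega_p(\alpha,\beta)}e_{\alpha+\beta},\]
where $h_\alpha$ are the coroots and $N_{\alpha\beta}$ the structure constants of $\g$.

Conversely, a Cartan-Weyl normal form gives a split Cartan subalgebra of $\mf k(\rho)$. A split form of $\g$ is isomorphic to $\g\otimes K$. Such an isomorphism extends to $\Psi\in\Aut(\g)(L)$ with $\Psi(gy)\rho(g)=\Psi(y)$. Since $\Psi$ takes values in one component, $\rho(g)\in H$.
\end{proof}

Thus the conjecture in Question \ref{q}(a) holds for every inner action on the sphere and fails for every other. For inner $\rho$, in any genus, let $\Psi$ be as in Theorem \ref{thm:nf}. The elements $\Psi^{-1}h_i\in\A(\rho)$ commute, and $\ad(\Psi^{-1}h_i)$ has the same minimal and characteristic polynomials as $\ad h_i$. They are therefore semisimple at every point of $Y$, with constant spectrum. So the hypothesis of \cite{KLSh} holds for all inner actions.

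\begin{Remark}
In positive genus the ideals in $\mf P(C,\omega)$ cannot in general be replaced by free modules. The top exterior power of $\mf P(C,\omega)$ is $\prod\mf m_p^{\kappa_p}$. For $\mf{sl}_2$ with one marked point on a once punctured torus, this ideal is not principal. That case occurs by Theorem \ref{thm:main}(ii).
\end{Remark}

\subsection{Equivalence of Cocycles}

In \cite[Theorem 5.3.3]{Kn} both $\omega$ and $\dd\omega$ take values in $\{0,1\}$. Such cochains are admissible. Indeed, the set $\{\alpha\in\Phi\mid\omega(\alpha)=0\}$ is closed and meets each pair $\pm\alpha$. It is thus parabolic, and equals $\{\alpha\mid\alpha(x)\ge0\}$ for some $x\in\h_\QQ$ \cite[VI.1.7]{Bou}. After scaling $x$ so that all $|\alpha(x)|<1$, we have $\omega=\omega_x$.

\begin{Theorem}\label{thm:cocycle}
For admissible cochains on $\Phi$, the Lie algebras $\mf P(C,\omega)$ and $\mf P(C',\omega')$ are isomorphic if and only if there are an isomorphism $f:C\to C'$, one element $\vt\in D$ and elements $w_p\in W$ such that
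\[\dd\omega'_{f(p)}(w_p\vt\alpha,w_p\vt\beta)=\dd\omega_p(\alpha,\beta)\qquad\text{for all }p,\alpha,\beta.\]
\end{Theorem}
\begin{proof}
Write $\omega_p=\omega_{x_p}$. By Theorems \ref{thm:nf} and \ref{thm:main}(ii), $\mf P(C,\omega)$ is isomorphic to an Automorphic Lie Algebra whose marked curve is $D\times C$, labelled by the types of the $\e(x_p)$. By Theorem \ref{thm:main}(i) it remains to show that $\e(x)$ and $\e(x')$ have the same type if and only if $\dd\omega_{x'}=\dd\omega_{wx}$ for some $w\in W$.

Both conditions are unchanged if $x$ or $x'$ is moved by $W$ or translated by a coweight. These moves relate any two points with $H$-conjugate exponentials. If the types agree, we may thus take $x$ and $x'$ in the alcove with equal supports. Then $\q(1,x)=\q(1,x')$, which means $\omega_x=\omega_{x'}$.

If $\dd\omega_{x'}=\dd\omega_x$, then $\omega_{x'}-\omega_x$ is additive. By induction on the height it equals $\alpha\mapsto\alpha(\xi)$ for a coweight $\xi$. Hence $u^\xi\q(1,x)=\q(1,x')$, and the types agree by \eqref{eq:shift} and Proposition \ref{prop:local}.
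\end{proof}

The equivalence used in \cite{Kn} applies the same root system automorphism at all points. Theorem \ref{thm:cocycle} shows that the Weyl group acts at each point separately. For example, \cite{Kn} finds two coboundaries on $A_2$ of cochains with norm $(3,3)$, and leaves open whether their Lie algebras are isomorphic. Over the ring of automorphic functions they are: each component of either cochain is the indicator function of a positive system, and $W$ permutes these transitively.

\subsection{The Isomorphism Question}

Consider the irreducible case. The group $G$ is dihedral, tetrahedral, octahedral or icosahedral. The stabilisers at $\Gamma_\al,\Gamma_\be,\Gamma_\ga$ have orders $(N,2,2)$, $(3,3,2)$, $(4,3,2)$ or $(5,3,2)$, and $\dim V$ is at most $2$, $3$, $4$ or $6$ respectively. Write $g_i=g_y$ and $\sigma_i=\sigma_y$ for a point $y\in\Gamma_i$. By \cite[Lemma 3.1.4]{Kn}, every $G$-module $U$ satisfies
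\begin{equation}\label{eq:dim}
\dim U^{g_\al}+\dim U^{g_\be}+\dim U^{g_\ga}=\dim U+2\dim U^G.
\end{equation}

For $\mf{sl}_n$, the type of conjugation by a matrix of finite order amounts to the list of multiplicities of its eigenvalues, in their cyclic order on the unit circle. For $B_2$ and $C_3$ the extended diagram is a path, with labels $a_i$ equal to $(1,2,1)$ and $(1,2,2,1)$, and $\Omega_1$ reverses it. There we write a support as a word in $0$ and $1$ along the path, starting at $\psi_0$.

\begin{Proposition}\label{prop:table}
In the irreducible case $\rho$ is inner, and the types of $\sigma_\al,\sigma_\be,\sigma_\ga$ are given by Table \ref{tab}.
\end{Proposition}

\begin{table}[ht]
\centering
\caption{Types in the irreducible case.}\label{tab}
\medskip
\begin{tabular}{cccc}\hline
$\Phi$&$\al$&$\be$&$\ga$\\\hline
$A_1$&$(1,1)$&$(1,1)$&$(1,1)$\\
$A_2$&$(1,1,1)$&$(1,1,1)$&$(2,1)$\\
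$A_3$&$(1,1,1,1)$&$(2,1,1)$&$(2,2)$\\
$A_4$&$(1,1,1,1,1)$&$(2,2,1)$&$(3,2)$\\
$A_5$&$(2,1,1,1,1)$&$(2,2,2)$&$(3,3)$\\
$B_2$&$111$&$110$&$101$\\
$C_3$&$1110$&$1010$&$1001$\\\hline
\end{tabular}
\end{table}

\begin{proof}
Since $\dim V\le6$, the root system is one of those listed. Irreducibility gives $V^\g=0$ and, by Schur's Lemma, $\g^G=0$. The icosahedral group is perfect and $D$ is solvable, so that group acts by inner automorphisms. For the other groups $\dim V\le4$. Then $D\ne1$ only for $A_2$ and $A_3$, where $V^\g=0$ forces $\g=\mf{sl}(V)$ and conjugation is inner.

For $A_{n-1}$, the map $\rho$ is a projective representation on $\CC^n$, irreducible because $\g^G=0$. It lifts to $G^\flat$ \cite[Section 2.4]{Kn}, and the multiplicities are those of \cite[Theorem 3.1.7]{Kn}. In each list all entries but at most one are equal, so there is only one cyclic order.

For $B_2$ we have $\dim V\in\{4,5\}$, so $\sigma_\be^3=\sigma_\ga^2=1$. Let $U$ be the five-dimensional module of $H=\mathrm{SO}_5(\CC)$. If $\dim V=4$ then $\mf{sl}(V)=\g\oplus U$. If $\dim V=5$ then the actions on $U$ and $V$ differ by scalars. In both cases $U^G=0$. Up to reversal, the elements of order $2$ and $3$ are as follows.
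\[\begin{array}{c|cc|cc}
\text{Kac coordinates}&(1,0,1)&(0,1,0)&(1,1,0)&(1,0,2)\\\hline
\dim\g^\sigma&4&6&4&4\\
\dim U^\sigma&3&1&1&3
\end{array}\]
Since $\dim\g^{\sigma_\al}\ge2$, equation \eqref{eq:dim} for $\g$ forces the dimensions $2,4,4$. So $\sigma_\al$ has full support and $\sigma_\ga$ is $(1,0,1)$. Equation \eqref{eq:dim} for $U$ then forces $\sigma_\be$ to be $(1,1,0)$.

For $C_3$ the group is icosahedral and $V=S^5\CC^2$. Being perfect, $G^\flat$ preserves the symplectic form that defines $\g$. A rotation by $2\pi/\nu$ lifts to an element with eigenvalues $e^{\pi ik/\nu}$ on $V$, where $k=\pm1,\pm3,\pm5$. The simple affine roots are $1-2x_1$, $x_1-x_2$, $x_2-x_3$ and $2x_3$. For $\nu=5,3,2$ we obtain the alcove points $(\frac12,\frac3{10},\frac1{10})$, $(\frac12,\frac16,\frac16)$ and $(\frac14,\frac14,\frac14)$. Their supports are $0111$, $0101$ and $1001$.
\end{proof}

Every type in Table \ref{tab} has a representative $x$ in the alcove with $\psi_0(x)>0$, and then $\omega_x$ takes values in $\{0,1\}$. By Theorem \ref{thm:cw}, the conclusion of \cite[Theorem 5.3.3]{Kn} therefore holds without its hypothesis.

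Normalise the quotient map $J:X\to X/G=\overline\CC$ by $J(\Gamma_\al)=0$, $J(\Gamma_\be)=1$ and $J(\Gamma_\ga)=\infty$. Let $\Sigma_\Phi$ be the group generated by $\mu\mapsto1-\mu$ and $\mu\mapsto1/\mu$ for $A_1$, the group generated by $\mu\mapsto1-\mu$ for $A_2$, and the trivial group otherwise.

\begin{Theorem}\label{thm:isoq}
In the irreducible case, two Automorphic Lie Algebras are isomorphic if and only if they have the same root system $\Phi$ and their points $J(\Gamma)$ lie in the same $\Sigma_\Phi$-orbit. In particular, the exceptional pole orbits give exactly $18$ isomorphism classes.
\end{Theorem}
\begin{proof}
The types in Table \ref{tab} are nontrivial and $D$-invariant. By Theorem \ref{thm:main}, two algebras with the same $\Phi$ are isomorphic exactly when a M\"obius transformation matches the poles and matches the remaining points of $\{0,1,\infty\}$ with their types. Such a transformation permutes $\{0,1,\infty\}$. If it preserves the types of two of these points, it preserves that of the third. By the table, the permutations preserving types form $\Sigma_\Phi$. All seven root systems occur \cite[Section 4.1]{Kn}, and the count is $1+2+5\cdot3$.
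\end{proof}

In the irreducible case the answer to Question \ref{q}(c) is thus yes for exceptional orbits, which for type $A$ is the theorem of \cite{KLS}. For generic orbits it is no, but the only further invariant is $J(\Gamma)$. In both cases $G$ and $V$ play no role.

\begin{Example}[The numbers $\kappa_p$ do not suffice]
For $B_2$, the pole orbits $\Gamma_\be$ and $\Gamma_\ga$ both leave two marked points, with $\kappa_p=4$ and $3$. The Lie algebras are not isomorphic. So the necessary conditions of \cite[Corollary 5.3.4]{Kn} are not sufficient.
\end{Example}

\begin{Example}[Beyond the irreducible case]
Let the icosahedral group act on $\mf{so}_7$ through $V_3\oplus V_4$ and through $V_3'\oplus V_4$, where the summands are its irreducible modules of dimensions $3$, $3$ and $4$. Both actions have $\g^G=0$. They differ by an outer automorphism of $G$, so they have the same image, the same types at $\Gamma_\be$ and $\Gamma_\ga$, and conjugate fixed subalgebras at $\Gamma_\al$.

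The simple affine roots are $\psi_0=1-x_1-x_2$, $\psi_1=x_1-x_2$, $\psi_2=x_2-x_3$ and $\psi_3=x_3$, and $\Omega_1$ only exchanges $\psi_0$ and $\psi_1$. The two automorphisms $\sigma_\al$ have alcove points $\frac15(2,1,1)$ and $\frac15(2,2,1)$, with supports $\{0,1,3\}$ and $\{0,2,3\}$. These types differ, so the two Lie algebras are not isomorphic for any pole orbit $\Gamma\ne\Gamma_\al$. Uniformity therefore fails if the irreducibility of $V$ is weakened to $\g^G=0$.
\end{Example}

\section{Generalisations}\label{sec:gen}

We remove first the simplicity of the base and then the finiteness of the group.

\subsection{Other Base Lie Algebras}

\begin{Theorem}
Let $\g$ be reductive, and allow the finite group $G$ to act on $X$ with a kernel. Then $\A(\rho)\cong\mf z\oplus\A_1\oplus\dots\oplus\A_n$, where $\mf z$ is abelian, of dimension zero or countably infinite, and the $\A_j$ are Automorphic Lie Algebras with simple base. The dimension of $\mf z$ and the unordered list of the bases and marked curves of the $\A_j$ form a complete invariant.
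\end{Theorem}
\begin{proof}
If $N$ is the kernel, replace $(G,\g)$ by $(G/N,\g^N)$. The new base is again reductive. Its centre contributes $\mf z$. A $G$-orbit of simple ideals, with representative $\g_j$ and stabiliser $G_j$, contributes $\A_j=(\g_j\otimes\cO(Y))^{G_j}$, by projection to $\g_j$.

The centre of $\A(\rho)$ is $\mf z$. An element of the centroid of $\bigoplus\A_j$ maps $\A_i$ into the centraliser of the other summands, which is $\A_i$. By Lemma \ref{lem:centroid} this centroid is a product of $n$ domains, and the $\A_j$ are the images of its primitive idempotents. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{Theorem}\label{thm:any}
Let $\g$ be any finite dimensional Lie algebra and suppose $\rho(G)\subset\Aut(\g)^0$. Let $\g=\bigoplus\g_\mu$ be the weight decomposition for a maximal torus $T$ of $\Aut(\g)^0$. There are rational cocharacters $x_p$ of $T$, almost all zero, such that $\exp(2\pi ix_p)$ is conjugate to $\sigma_y$ for $y$ over $p$, and
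\[\A(\rho)\cong\bigoplus_\mu\g_\mu\otimes\prod_p\mf m_p^{\lceil-\mu(x_p)\rceil}.\]
\end{Theorem}
\begin{proof}
By Mostow's theorem \cite{Mos}, $\rho(G)$ lies in a Levi factor $M$ of $\Aut(\g)^0$. This group is connected and reductive, and we may assume $T\subset M$. Lemma \ref{lem:generic} gives $\Psi\in M(L)$ such that $\Lambda=\Psi\A(\rho)$ is a lattice in $\g\otimes K$.

Define $\q(1,x)$ with weights in place of roots. Equation \eqref{eq:shift} and Lemma \ref{lem:completion} remain valid. Write $\sigma_y=k\exp(2\pi ix_p)k^{-1}$ with $k\in M$. Then $\Lambda_p=m_p\q(1,x_p)$, where $m_p=\Psi ku^{x_p}$. This element preserves $\g\otimes K_p$, so it lies in $M(K_p)$. For almost all $p$ we have $\sigma_y=1$ and $\Lambda_p=\g\otimes R_p$, and there we take $x_p=0$ and $m_p=1$ instead.

Let $M'$ be the derived group. The kernel of $T\to M/M'$ is a split torus, so $M(K_p)=M'(K_p)T(K_p)$. Write $m_p=m'_pu^{-\xi_p}t_p$ with $m'_p\in M'(K_p)$, a cocharacter $\xi_p$, almost always zero, and $t_p\in T(R_p)$. Then $\Lambda_p=m'_p\q(1,x_p+\xi_p)$. Replace $x_p$ by $x_p+\xi_p$ and apply Lemma \ref{lem:glue} to $M'$.
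\end{proof}

\subsection{Infinite Reduction Groups}

Let $Y$ be any connected Riemann surface and let $G<\Aut(Y)$ act properly discontinuously. Assume that $C=Y/G$ is a smooth affine curve and that only finitely many orbits have nontrivial stabilisers. Cofinite Fuchsian groups with cusps are examples. Let $\g$ be simple and $\rho:G\to\Aut(\g)$ arbitrary.

Near a puncture of $C$, with coordinate $u$, an equivariant holomorphic map $a:Y\to\g$ is a multivalued function of $u$. Write its monodromy as $e^{2\pi iQ}$ with $Q\in\mf{gl}(\g)$. Let $\A(\rho)$ consist of those $a$ for which $u^{-Q}a$ is meromorphic at every puncture. Equivalently, $a$ is bounded on sectors by a power of $|u|^{-1}$, so $\A(\rho)$ is a Lie algebra. For modular groups these are the weakly holomorphic forms of weight zero considered in \cite{KLV}. Formula \eqref{eq:Z} still defines a marked curve.

\begin{Theorem}
In this setting $\A(\rho)\cong\mf N(Z,x)$ for every weighting $x$. Hence $\A(\rho)$ is isomorphic to an Automorphic Lie Algebra of a finite group with the same marked curve, and Theorem \ref{thm:main} extends to this setting.
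\end{Theorem}
\begin{proof}
Let $R$ and $K$ be the coordinate ring and function field of $C$, and $\cM$ the field of all meromorphic functions on $Y$. Equivariant holomorphic maps are the sections of a holomorphic vector bundle on $C$. A frame near $p$ consists of the maps $u^qw$, where $0\le q<1$ and $w$ runs over a basis of $\g(\sigma_y,q)$. As in \cite{Del}, the frames $u^Qw$ extend the bundle over the punctures. The extension is algebraic by GAGA, and $\A(\rho)$ is its module of algebraic sections over $C$. So $\A(\rho)$ is a lattice, with completions $\p(\sigma_y)$, in a $K$-Lie algebra $\mf k(\rho)$ with $\mf k(\rho)\otimes_K\cM=\g\otimes\cM$. The same holds for $\delta$, and $\mf k(\delta)$ again consists of the $D$-equivariant rational maps on $Z$.

The proof of Theorem \ref{thm:nf} now applies, once we find $\Psi_0\in H(\cM)$ with $\Psi_0\mf k(\rho)=\mf k(\delta)$. Let $I$ be the $K$-variety of isomorphisms $\mf k(\rho)\to\mf k(\delta)$. Then $I(\cM)=\Aut(\g)(\cM)$, and $G$ acts on it by $(g\Psi)(y)=\delta(g)\Psi(g^{-1}y)\rho(g)^{-1}$. The quotient $I/\Aut(\mf k(\rho))^0$ is finite over $K$. The image of $\Psi=1$ in this quotient is $G$-invariant, because $\delta(g)\rho(g)^{-1}\in H$. Its coordinates are therefore meromorphic functions on $C$ that are algebraic over $K$, and so they lie in $K$. The fibre of $I$ over this $K$-point is a principal homogeneous space under $\Aut(\mf k(\rho))^0$, with set of $\cM$-points $H(\cM)$. Theorem \ref{thm:st} provides $\Psi_0$.
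\end{proof}

\section*{Conclusions}

\subsection*{Summary of the Results}

An Automorphic Lie Algebra with simple base retains three things from its defining data: the quotient curve, the covering defined by the action on the Dynkin diagram, and the supports of the Kac coordinates. These determine it, and they can be prescribed freely. The uniformity observed for different polyhedral groups comes from the fact that, in the irreducible case, they all produce Table \ref{tab}.

\subsection*{Open Questions}

The normal form is explicit, but the intertwiner $\Psi$ comes from existence theorems. A formula for it, such as \cite{Kn25} gives for actions through $\mathrm{SL}_2(\CC)$, would be useful for Lax pairs. We have not determined the smallest genus of $X$ that realises a given marked curve. For a base that is not reductive, Theorem \ref{thm:any} gives a normal form for actions in the identity component, but no classification.

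\begin{thebibliography}{99}\small
\bibitem{BS} V.~Balaji and C.~S. Seshadri. Moduli of parahoric $\mathcal G$-torsors on a compact Riemann surface. \emph{J. Algebraic Geom.}, 24, 2015.
\bibitem{Bou} N.~Bourbaki. \emph{Lie Groups and Lie Algebras, Chapters 4--6}. Springer, 2002.
\bibitem{BT} F.~Bruhat and J.~Tits. Groupes r\'eductifs sur un corps local II. \emph{Publ. Math. IH\'ES}, 60, 1984.
\bibitem{BM} R.~T. Bury and A.~V. Mikhailov. Automorphic Lie algebras and corresponding integrable systems. \emph{Differential Geom. Appl.}, 74:101710, 2021.
\bibitem{CGP} V.~Chernousov, P.~Gille and A.~Pianzola. Three-point Lie algebras and Grothendieck's dessins d'enfants. \emph{Math. Res. Lett.}, 23, 2016. arXiv:1311.7097.
\bibitem{CT} J.-L. Colliot-Th\'el\`ene. Approximation forte pour les espaces homog\`enes de groupes semisimples sur le corps des fonctions d'une courbe alg\'ebrique complexe. \emph{Eur. J. Math.}, 4, 2018. arXiv:1604.03464.
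\bibitem{DH} C.~Damiolini and J.~Hong. Local types of $(\Gamma,G)$-bundles and parahoric group schemes. arXiv:2210.02379.
\bibitem{Del} P.~Deligne. \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}. Lecture Notes in Math. 163, Springer, 1970.
\bibitem{DKL} D.~Duffield, V.~Knibbeler and S.~Lombardo. Wild local structures of automorphic Lie algebras. \emph{Algebr. Represent. Theory}, 27:305--331, 2024.
\bibitem{Har} G.~Harder. Halbeinfache Gruppenschemata \"uber Dedekindringen. \emph{Invent. Math.}, 4, 1967.
\bibitem{Hei} J.~Heinloth. Uniformization of $\mathcal G$-bundles. \emph{Math. Ann.}, 347, 2010.
\bibitem{Kac} V.~G. Kac. \emph{Infinite Dimensional Lie Algebras}. Third edition, Cambridge University Press, 1990.
\bibitem{Kn} V.~Knibbeler. \emph{Invariants of Automorphic Lie Algebras}. PhD thesis, Northumbria University, 2014. arXiv:1504.03616.
\bibitem{Kn25} V.~Knibbeler. A uniform construction of Chevalley normal forms for automorphic Lie algebras on the Riemann sphere. arXiv:2503.17801.
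\bibitem{KLO} V.~Knibbeler, S.~Lombardo and C.~Oelen. A classification of automorphic Lie algebras on complex tori. \emph{Proc. Edinb. Math. Soc.}, 67:947--989, 2024.
\bibitem{KLS} V.~Knibbeler, S.~Lombardo and J.~A. Sanders. Higher dimensional Automorphic Lie Algebras. \emph{Found. Comput. Math.}, 17, 2017. arXiv:1504.06777.
\bibitem{KLSh} V.~Knibbeler, S.~Lombardo and J.~A. Sanders. Hereditary Automorphic Lie Algebras. \emph{Commun. Contemp. Math.}, 22, 2020. arXiv:1511.06327.
\bibitem{KLV} V.~Knibbeler, S.~Lombardo and A.~P. Veselov. Automorphic Lie algebras and modular forms. \emph{Int. Math. Res. Not.}, 2023. arXiv:2002.09388.
\bibitem{LM} S.~Lombardo and A.~V. Mikhailov. Reduction groups and Automorphic Lie Algebras. \emph{Comm. Math. Phys.}, 258:179--202, 2005.
\bibitem{LO} S.~Lombardo and C.~Oelen. Normal forms of elliptic automorphic Lie algebras and Landau-Lifshitz type of equations. arXiv:2412.20482.
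\bibitem{LS} S.~Lombardo and J.~A. Sanders. On the classification of Automorphic Lie Algebras. \emph{Comm. Math. Phys.}, 299, 2010.
\bibitem{Mik} A.~V. Mikhailov. The reduction problem and the inverse scattering method. \emph{Physica D}, 3:73--117, 1981.
\bibitem{Mos} G.~D. Mostow. Fully reducible subgroups of algebraic groups. \emph{Amer. J. Math.}, 78, 1956.
\bibitem{PR} G.~Pappas and M.~Rapoport. On tamely ramified $\mathcal G$-bundles on curves. arXiv:2209.13457.
\bibitem{Ree} M.~Reeder. Torsion automorphisms of simple Lie algebras. \emph{Enseign. Math.}, 56:3--47, 2010.
\bibitem{St} R.~Steinberg. Regular elements of semisimple algebraic groups. \emph{Publ. Math. IH\'ES}, 25:49--80, 1965.
\end{thebibliography}

\end{document}
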